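# Absolute Convergence of Weighted Automata Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integers $p$ for which one can decide whether a weighted automaton computes a function in $\ell^p$, and we draw the consequences for approximate minimization. The results are: (i) the problem, which is solvable in polynomial time for even $p$, is undecidable for every odd $p$, including absolute convergence, already for two letters and a fixed number of states; (ii) the growth rate that governs convergence has a fully polynomial randomized approximation scheme; and (iii) it is undecidable whether truncating the singular value automaton of a finitely supported distribution yields an absolutely convergent function.

## 1 Introduction

A weighted finite automaton (WFA) that models a probability distribution should compute an absolutely convergent series. Without this property its values cannot be normalized, and its $\ell^1$ distance to every distribution is infinite. Spectral learning and approximate minimization return automata with weights of both signs, so the property has to be checked on their output. This paper shows that no algorithm can perform the check, and that a natural approximate version is tractable. The contributions are:

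- A proof that absolute convergence is undecidable, as is membership in $\ell^p$ for every rational $p>0$ with odd numerator (Sections 3 and 4).
- A randomized algorithm that approximates the growth rate of $\sum_{|x|=t}\|\mathbf A_x\|$, known up to normalization as the $1$-radius, in time polynomial in the input size and the inverse accuracy (Section 5).
- A proof that undecidability persists for the automata obtained by truncating singular value automata, and for those that the spectral method learns from a finite sample (Section 6).

Bailly and Denis (2011) proved that absolute convergence is semi-decidable. To our knowledge its decidability has been open since then. The problem lies at the base of the theory of singular value automata (SVA). These were first defined for absolutely convergent functions, for which only the semi-decision procedure was available (Balle et al., 2015). Balle et al. (2017) moved to square-summable functions, gave an efficient test for that hypothesis, and called for an analytic theory of the spaces of rational functions in $\ell^p$. Our results show that the test has no counterpart in $\ell^1$, and that neither does their bound on the truncation error.

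The same problem appears outside automata theory as mean stability of a random product of matrices. It also appears in fractal geometry, where Morris (2016) raised the possibility that comparing the affinity dimension with $1/2$ is undecidable. We prove that both problems are undecidable.

The main difficulty is the direction of the inequality. Earlier reductions produce a function whose norm *exceeds* a known number when a machine halts (Kiefer, 2018). For convergence we need a norm that *falls short* of a known number. We obtain one by summing over an auxiliary binary counter, which turns the absolute value into a polynomial minus a penalty.

Section 2 collects background material. Section 3 constructs functions with such a deficit in their norm, and Section 4 derives the main theorem. Section 5 gives the approximation scheme. Section 6 treats approximate minimization and learning. Section 7 discusses related work, and Section 8 lists open problems.

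## 2 Notation and Preliminaries

We write $[m]=\{1,\dots,m\}$ and $\mathbb N=\{0,1,\dots\}$. For a matrix $\mathbf M$, the norm $\|\mathbf M\|$ is the sum of the absolute values of its entries. This norm is submultiplicative and satisfies $\|\mathbf M\otimes\mathbf N\|=\|\mathbf M\|\,\|\mathbf N\|$. For $n\times n$ matrices it is related to the Frobenius norm by $\|\mathbf M\|_F\le\|\mathbf M\|\le n\|\mathbf M\|_F$. The spectral radius is $\rho(\mathbf M)$.

### 2.1 Weighted Automata and Rational Functions

A WFA with $n$ states over a finite alphabet $\Sigma$ is a tuple $A=\langle\boldsymbol\alpha,\boldsymbol\beta,\{\mathbf A_a\}_{a\in\Sigma}\rangle$ with $\boldsymbol\alpha,\boldsymbol\beta\in\mathbb R^n$ and $\mathbf A_a\in\mathbb R^{n\times n}$. It computes
$$f_A(x)=\boldsymbol\alpha^\top\mathbf A_x\boldsymbol\beta,\qquad \mathbf A_x=\mathbf A_{x_1}\cdots\mathbf A_{x_t}.$$
We call $A$ a $\mathbb Q$-WFA if its weights lie in $\mathbb Q$. For $p>0$ we write $f\in\ell^p$ when $\|f\|_p^p=\sum_{x\in\Sigma^\star}|f(x)|^p$ is finite.

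We use the following standard facts (Berstel and Reutenauer, 2011). A $\mathbb Q$-WFA can be minimized in polynomial time. In a minimal WFA, the forward vectors $\mathbf A_x^\top\boldsymbol\alpha$ span $\mathbb R^n$, and so do the backward vectors $\mathbf A_x\boldsymbol\beta$. The tensor power $A^{\otimes k}$ computes the pointwise power $f_A^k$.

### 2.2 Growth Rates

For a WFA, or for a tuple of matrices, put
$$s_{p,t}=\sum_{|x|=t}\|\mathbf A_x\|^p,\qquad r_p=\lim_{t\to\infty}s_{p,t}^{1/t}=\inf_{t\ge1}s_{p,t}^{1/t}.$$
The limit exists and equals the infimum because $s_{p,t+t'}\le s_{p,t}s_{p,t'}$. The usual $p$-radius is $(r_p/|\Sigma|)^{1/p}$. The next lemma is well known.

**Lemma 2.1.** *The following are equivalent: $r_p<1$; $s_{p,t}<1$ for some $t\ge1$; $\sum_t s_{p,t}<\infty$. If $A$ is minimal, they are also equivalent to $f_A\in\ell^p$.*

*Proof.* The first three conditions are equivalent by the two expressions for $r_p$. They imply $f_A\in\ell^p$ because $|f_A(x)|=O(\|\mathbf A_x\|)$.

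Suppose $A$ is minimal. Choose strings $u_1,\dots,u_n$ and $v_1,\dots,v_n$ whose forward and backward vectors, respectively, form bases. Each entry of $\mathbf A_x$ is then a fixed linear combination of the values $f_A(u_ixv_j)$. Hence $\|\mathbf A_x\|^p\le C\sum_{i,j}|f_A(u_ixv_j)|^p$ for a constant $C$. Summing over $x$ gives $\sum_ts_{p,t}\le Cn^2\|f_A\|_p^p$. ∎

In particular, for rational $p$ the conditions $r_p<1$ and $f_A\in\ell^p$ are semi-decidable when the weights lie in $\mathbb Q$.

### 2.3 Singular Value Automata

Let $f\in\ell^2$ be computed by a minimal WFA with $n$ states. Its Hankel matrix $\mathbf H(u,v)=f(uv)$ has a singular value decomposition $\mathbf U\mathbf D\mathbf V^\top$ with $\mathbf D=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ and $\sigma_1\ge\dots\ge\sigma_n>0$. An SVA for $f$ is a WFA whose forward and backward vectors are the rows of $\mathbf U\mathbf D^{1/2}$ and $\mathbf V\mathbf D^{1/2}$. Its *truncation* to $\hat n$ states deletes the last $n-\hat n$ states, and we denote the resulting function by $\hat f$.

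The Gramians of a WFA are
$$\mathbf G_{\rm f}=\sum_x\mathbf A_x^\top\boldsymbol\alpha\boldsymbol\alpha^\top\mathbf A_x,\qquad\mathbf G_{\rm b}=\sum_x\mathbf A_x\boldsymbol\beta\boldsymbol\beta^\top\mathbf A_x^\top .$$

**Theorem 2.2** (Balle et al., 2017, Proposition 5.1, Corollary 5.5 and Theorem 7.1). *Suppose both Gramians of $A$ exist and are nonsingular. Then $A$ is minimal and $f=f_A\in\ell^2$. Every SVA for $f$ is a conjugate $\langle\mathbf Q^\top\boldsymbol\alpha,\mathbf Q^{-1}\boldsymbol\beta,\{\mathbf Q^{-1}\mathbf A_a\mathbf Q\}\rangle$ with $\mathbf G_{\rm b}\mathbf G_{\rm f}=\mathbf Q\mathbf D^2\mathbf Q^{-1}$. Its truncation satisfies $\|f-\hat f\|_2^2\le\sum_{i>\hat n}\sigma_i^2$.*

## 3 Rational Functions with a Deficit in Their Norm

Throughout this section $p$ is an odd positive integer. We construct functions whose norm has a known value when a given machine runs forever, and a smaller value when it halts.

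### 3.1 Summing over a Counter

Let $\phi$ be the polynomial of degree $p+1$ with rational coefficients determined by
$$\phi(0)=0,\qquad\phi(y)-\phi(y-1)=(2y-1)^p .$$
For $p=1$ it is $y^2$. Since $p$ is odd, $\phi(-y)$ satisfies the same two equations, so $\phi$ is even. In particular $\phi(-1)=\phi(1)=1$. Define the odd function $\tilde\phi(y)=\operatorname{sign}(y)\,\phi(y)$.

**Lemma 3.1.** *For all integers $N\ge1$ and $h\ge-1$,*
$$\sum_{j=0}^{N-1}|2(h-j)-1|^p=\phi(h)+\tilde\phi(N-h)-2\cdot\mathbb 1[h=-1].$$

*Proof.* Every integer $y$ satisfies $\tilde\phi(y)-\tilde\phi(y-1)=|2y-1|^p$. Indeed, for $y\ge1$ we have $\tilde\phi=\phi$ at both arguments, and for $y\le0$ we have $\tilde\phi=-\phi$ at both arguments.

The sum therefore telescopes to $\tilde\phi(h)-\tilde\phi(h-N)=\tilde\phi(h)+\tilde\phi(N-h)$. Finally, $\tilde\phi(h)=\phi(h)$ for $h\ge0$, and $\tilde\phi(-1)=\phi(-1)-2$. ∎

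For $h\le N$ the right-hand side is a polynomial in $h$ and $N$, minus a penalty for the event $h=-1$. The negative sign of this penalty is what we need.

### 3.2 Encoding the Halting Problem

By the Davis–Putnam–Robinson–Matiyasevich theorem (Matiyasevich, 1993), there is a polynomial $U\in\mathbb Z[e,y_1,\dots,y_m]$ such that
$$\mathcal H=\{e\in\mathbb N: U(e,\mathbf y)=0\text{ for some }\mathbf y\in\mathbb N^m\}$$
is complete among recursively enumerable sets. Fix $U$, and let $d=2\deg U$ and $\theta=1/(8m)$.

For $w\in[m]^\star$, let $\psi(w)\in\mathbb N^m$ count the occurrences of each letter. Put
$$h_e(w)=U(e,\psi(w))^2-1 .$$
This is an integer, it is at least $-1$, and it equals $-1$ for some $w$ exactly when $e\in\mathcal H$.

Let $\Delta=[m]\times\{0,1\}$. We identify a string $u\in\Delta^\star$ with a pair $(w,j)$, where $w\in[m]^{|u|}$ is its first track and $j\in\{0,\dots,2^{|u|}-1\}$ is the binary value of its second track. Define
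$$F_e(u)=\theta^{|u|}\big(2(h_e(w)-j)-1\big).$$

**Proposition 3.2.** *From $e$ one can compute a $\mathbb Q$-WFA for $F_e$, with a number of states independent of $e$, and a number $R_e\in\mathbb Q$ such that*
$$\|F_e\|_p^p=R_e-2\sum_{w:\,h_e(w)=-1}\theta^{p|w|}.\tag{1}$$
*Thus $\|F_e\|_p^p=R_e$ if $e\notin\mathcal H$, and $\|F_e\|_p^p<R_e$ if $e\in\mathcal H$.*

*Proof.* Consider the vector consisting of $j$ and all monomials of degree at most $d$ in $\psi(w)$, including the constant $1$. Appending the letter $(i,b)$ replaces $j$ by $2j+b$ and adds one to the $i$th count. This acts linearly on the vector. Multiplying these linear maps by $\theta$ gives the transition matrices, and the coefficients of $2(h_e-j)-1$ give the final weights.

For each $w$, apply Lemma 3.1 with $N=2^{|w|}$ and $h=h_e(w)$. Summing over $w$ gives (1) with
$$R_e=\sum_{w\in[m]^\star}\theta^{p|w|}\Big(\phi(h_e(w))+\tilde\phi\big(2^{|w|}-h_e(w)\big)\Big).$$
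It remains to show that this series converges absolutely to a rational number that we can compute.

We have $h_e(w)\le c_e(1+|w|)^d$ for a computable $c_e$. Hence $h_e(w)>2^{|w|}$ holds for only finitely many $w$, and we can list them. Replacing $\tilde\phi$ by $\phi$ in the series therefore changes it by a computable rational number.

After this replacement, the series is an explicit finite rational combination of the series
$$\sum_w z^{|w|}\,\psi_1(w)^{k_1}\cdots\psi_m(w)^{k_m},\qquad z=2^i\theta^p,\quad 0\le i\le p+1 .$$
Each of these converges, because $mz\le m\,2^{p+1}(8m)^{-p}\le1/2$. Its value is obtained by applying $\prod_l(z_l\,\partial/\partial z_l)^{k_l}$ to $(1-z_1-\dots-z_m)^{-1}$ and setting every $z_l$ equal to $z$. This is a computable rational number. ∎

## 4 Undecidability of Absolute Convergence

### 4.1 The Main Theorem

We now feed the function $F_e$ back into itself, so that its norm becomes the ratio of a geometric series.

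**Theorem 4.1.** *Let $p>0$ be a rational number with odd numerator. There is an integer $n_p$ for which the following problem is complete among recursively enumerable problems, and hence undecidable: given a $\mathbb Q$-WFA $A$ over $\{0,1\}$ with at most $n_p$ states, decide whether $f_A\in\ell^p$. It remains undecidable when $A$ is promised to be minimal with $r_p\le1$.*

*Proof.* The problem is recursively enumerable by Lemma 2.1. We reduce $\mathcal H$ to it, starting with the case where $p$ is an odd integer.

*Normalization.* Take $F_e$ and $R_e$ from Proposition 3.2, and choose a positive integer $M$ with $M^p>R_e$. By the Hilbert–Waring theorem (Hilbert, 1909), there is a number $g=g(p)$ such that every natural number is a sum of $g$ $p$th powers of natural numbers. Since $k/l=kl^{p-1}/l^p$, we can compute rationals $c_1,\dots,c_g\ge0$ with
$$R_e/M^p+c_1^p+\dots+c_g^p=1 .$$
For $p=1$ a single number $c_1$ suffices.

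*Feedback.* Let $\langle\boldsymbol\alpha,\boldsymbol\beta,\{\mathbf F_a\}\rangle$ be the automaton for $F_e$. Add new letters $\#,b_1,\dots,b_g$. Add one new state, listed first, which is the only initial and the only final state, with weight one in both roles. The transitions are
$$\mathbf A_a=\begin{bmatrix}0&\boldsymbol\alpha^\top\mathbf F_a\\ \mathbf 0&\mathbf F_a\end{bmatrix}\ (a\in\Delta),\qquad
\mathbf A_\#=\frac1M\begin{bmatrix}\boldsymbol\alpha^\top\boldsymbol\beta&\mathbf 0\\ \boldsymbol\beta&\mathbf 0\end{bmatrix},\qquad
\mathbf A_{b_i}=\begin{bmatrix}c_i&\mathbf 0\\ \mathbf 0&\mathbf 0\end{bmatrix}.$$

Call the strings $u\#$ with $u\in\Delta^\star$, and the letters $b_i$, *blocks*. Give them the weights $F_e(u)/M$ and $c_i$. A string has at most one factorization into blocks. The function $f_e$ computed by the new automaton is the product of the block weights when this factorization exists, and is zero otherwise. Therefore
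$$\|f_e\|_p^p=\sum_{k\ge0}\lambda^k,\qquad\lambda=\frac{\|F_e\|_p^p}{M^p}+\sum_ic_i^p=1-\frac{R_e-\|F_e\|_p^p}{M^p}.$$
By Proposition 3.2, $\lambda=1$ if $e\notin\mathcal H$, and $0\le\lambda<1$ if $e\in\mathcal H$. So $f_e\in\ell^p$ if and only if $e\in\mathcal H$.

Every block is nonempty and $\lambda\le1$. The same computation thus shows that, for every $e$,
$$x\mapsto\eta^{|x|}f_e(x)\ \text{ belongs to }\ell^p\ \text{ for all }0<\eta<1.\tag{2}$$

*Two letters.* Encode the letters by distinct binary strings of a common length $L$. Use states $(q,v)$, where $q$ is an old state and $v\in\{0,1\}^{<L}$ stores the bits read so far from the current codeword. On reading the $L$th bit, the automaton applies the matrix of the encoded letter and clears $v$. If the $L$ bits are not a codeword, it applies the zero matrix. Initial and final weights are placed on the states with empty $v$.

The new function equals $f_e(x)$ on the encoding of $x$ and vanishes on all other strings. It has the same norm as $f_e$ and still satisfies (2). The number of states depends only on $p$.

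*Fractional exponents.* If $p=a/b$ with $a$ odd, perform the construction for the exponent $a$ and take the $b$th tensor power of the result. Since $|f_e^b|^{p}=|f_e|^a$, the function $f_e^b$ lies in $\ell^p$ exactly when $e\in\mathcal H$, and it satisfies (2).

*The promise.* Minimize the automaton. It stays minimal when its transitions are multiplied by $\eta$. By (2) and Lemma 2.1, $\eta^pr_p<1$ for all $\eta<1$, so $r_p\le1$. ∎

For $p=1$, the absolute values of the block weights sum to at most one, and at least two of them are nonzero. Their squares therefore sum to less than one. So all the hard instances lie in $\ell^2$ and have an SVA.

**Corollary 4.2.** *For a positive integer $p$, membership in $\ell^p$ is decidable for $\mathbb Q$-WFA if and only if $p$ is even. For each even $p$ it is decidable in polynomial time.*

*Proof.* The odd case is Theorem 4.1. The even case is known. The function $f_A^p$ is nonnegative, so if $B$ is a minimization of $A^{\otimes p}$, then $f_A\in\ell^p$ exactly when $\rho(\sum_a\mathbf B_a)<1$ (Balle et al., 2017, Lemma 3.2). This inequality can be tested in polynomial time. ∎

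### 4.2 Consequences

We first restate the theorem for matrices. The *affinity dimension* of a tuple of contractions is the infimum of the exponents $s>0$ at which its singular value pressure is negative. For $s\le1$ this pressure is $\log r_s$ (Morris, 2016).

**Corollary 4.3.** *Let $p$ be as in Theorem 4.1. Each of the following problems is undecidable for rational matrices of some fixed dimension.*

1. *Given a pair $\mathbf B_0,\mathbf B_1$, decide whether $r_p<1$.*
2. *Given a pair $\mathbf B_0,\mathbf B_1$, decide whether $\mathbb E\|\mathbf B_{x_1}\cdots\mathbf B_{x_t}\|^p\to0$, where the $x_i$ are independent fair bits.*
3. *Given a tuple of strict contractions, decide whether its affinity dimension is at least $1/2$.*

*Proof.* For the first problem, take the transition matrices of the minimal automata in Theorem 4.1, pad them with zeros, and apply Lemma 2.1.

For the second, write $p=a/b$ and let $\mathbf C$ be the companion matrix of $z^a-2^b$. Then $\mathbf C^a=2^b\mathbf I$, so $2^{-t}\|\mathbf C^t\|^p$ stays between two positive constants. The expectation for the pair $\mathbf B_i\otimes\mathbf C$ is $2^{-t}\|\mathbf C^t\|^ps_{p,t}$, where $s_{p,t}$ refers to the original pair. It tends to zero exactly when $r_p<1$.

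For the third, take $p=1/2$ and replace each $\mathbf B_i$ by $k$ copies of $\mathbf B_i/k^2$. This leaves $r_{1/2}$ unchanged, and for large $k$ it gives strict contractions. The affinity dimension is below $1/2$ exactly when $r_s<1$ for some $s<1/2$. This condition implies $r_{1/2}<1$, since $\sum_x\|\mathbf B_x\|^s<\infty$ implies $\sum_x\|\mathbf B_x\|^{1/2}<\infty$. Conversely, if $s_{1/2,t}<1$ for some $t$, then $s_{s,t}<1$ for all $s$ near $1/2$. ∎

**Corollary 4.4.** *No computable function of a $\mathbb Q$-WFA $A$ bounds $\|f_A\|_1$ whenever this norm is finite.*

*Proof.* Given such a bound, we could certify divergence by finding a partial sum that exceeds it. Convergence is semi-decidable, so it would be decidable. ∎

## 5 Approximating the Growth Rate

The negative instances in Theorem 4.1 have $r_p=1$ exactly. We now show that instances separated from this boundary can be solved efficiently. In this section we write $s_t=s_{1,t}$ and $r=r_1$, and $y=e^{\pm\delta}z$ means $e^{-\delta}z\le y\le e^\delta z$.

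**Theorem 5.1.** *There is a randomized algorithm which, given a tuple of rational matrices and $\epsilon\in(0,1)$, returns a number $\hat r$ such that $\hat r=e^{\pm\epsilon}r_1$ with probability at least $2/3$. Its running time is polynomial in the bit size of the tuple and in $1/\epsilon$. The same holds for $r_p$, for every fixed positive integer $p$.*

The proof has two parts. Products of polynomial length already determine $r$ to the required accuracy. Their exponentially many norms can then be added up approximately by sampling.

### 5.1 Products of Polynomial Length

Multiplying by a common denominator, we may assume that the matrices are integral. If $s_t>0$ for all $t$, then $s_t\ge1$ for all $t$, so $r\ge1$. Otherwise $r=0$. In that case the spaces spanned by the ranges of the products of length $t$ decrease strictly until they vanish, so $s_t=0$ for all $t\ge n$.

**Lemma 5.2.** *Consider integer $n\times n$ matrices with $r\ge1$, and put $L=s_1$. For every integer $m\ge1$ and $t=m^2$,*
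$$\log r\ \le\ \frac{\log s_t}{t}\ \le\ \log r+\frac{n(5+\log L)}{m}.$$

*Proof.* The lower bound holds because $r=\inf_ts_t^{1/t}$. For the upper bound, fix $\lambda>r$ and define a norm by $\nu(\mathbf v)=\sum_x\lambda^{-|x|}\|\mathbf A_x\mathbf v\|_2$. It satisfies
$$\sum_{|x|=m}\nu(\mathbf A_x\mathbf v)\le\lambda^m\nu(\mathbf v).$$
By John's theorem (John, 1948), there are an orthonormal basis $\mathbf q_1,\dots,\mathbf q_n$ and numbers $d_i>0$ such that
$$|\mathbf v|\le\nu(\mathbf v)\le\sqrt n\,|\mathbf v|,\qquad\text{where }|\mathbf v|^2=\sum_id_i^2(\mathbf q_i^\top\mathbf v)^2 .$$

Define a nonnegative matrix by $\mathbf N(i,k)=\sum_{|x|=m}|\mathbf q_i^\top\mathbf A_x\mathbf q_k|$. By the Cauchy–Schwarz inequality,
$$\sum_id_i\mathbf N(i,k)\le\sqrt n\sum_{|x|=m}\nu(\mathbf A_x\mathbf q_k)\le\sqrt n\,\lambda^m\nu(\mathbf q_k)\le n\lambda^md_k .$$
Hence $\rho(\mathbf N)\le\mu:=n\lambda^m$. We also have $\|\mathbf N\|_F\le\sum_{|x|=m}\|\mathbf A_x\|_F\le L^m$.

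The Schur form of $\mathbf N$ is a diagonal matrix of operator norm at most $\mu$, plus a strictly upper triangular matrix of operator norm at most $L^m$. When we expand its $m$th power, every product with $n$ or more strictly triangular factors vanishes. Since $\mu\ge1$ and $L\ge1$,
$$\|\mathbf N^m\|_{\rm op}\le\sum_{i<n}\binom mi\mu^{m-i}L^{mi}\le n\,(mL^m)^{n-1}\mu^m .$$

Let $\mathbf Q$ have columns $\mathbf q_i$. Cutting a string of length $t$ into $m$ pieces of length $m$ shows that the entrywise absolute values of the matrices $\mathbf Q^\top\mathbf A_x\mathbf Q$, summed over $|x|=t$, are bounded entrywise by $\mathbf N^m$. Moreover $\|\mathbf A_x\|\le n\|\mathbf Q^\top\mathbf A_x\mathbf Q\|$. Therefore
$$s_t\le n\|\mathbf N^m\|\le n^2\|\mathbf N^m\|_{\rm op}\le n^3(mL^m)^{n-1}(n\lambda^m)^m .$$
Let $\lambda$ decrease to $r$, take logarithms, and divide by $m^2$. The bounds $\log n\le n$ and $\log m\le m$ give the claim. ∎

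### 5.2 Sampling the Rows

The next lemma is a standard sampling result (Schechtman, 1987; Dasgupta et al., 2009). We prove it in a form that keeps the bit size under control.

**Lemma 5.3.** *Given an integer $k\times n$ matrix $\mathbf M$ and $\delta,\eta\in(0,1)$, one can compute in randomized polynomial time a matrix $\mathbf M'$ with $\operatorname{poly}(n,1/\delta,1/\eta)$ rows. Each of its rows is a row of $\mathbf M$ multiplied by an integer in $[k]$. With probability at least $1-\eta$,*
$$\|\mathbf M'\mathbf v\|_1=e^{\pm\delta}\|\mathbf M\mathbf v\|_1\quad\text{for all }\mathbf v .$$

*Proof.* Let $Y$ be the column space of $\mathbf M$ with the $\ell^1$ norm. Compute $\tau_i=\max\{|y_i|:\mathbf y\in Y,\ \|\mathbf y\|_1\le1\}$ by linear programming. By Auerbach's lemma, $Y$ has a basis of unit vectors $\mathbf b_j$ in which every unit vector has coefficients of absolute value at most one. Thus $\tau_i\le\sum_j|\mathbf b_j(i)|$, and $\sum_i\tau_i\le n$.

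Put $\xi=\delta/5$ and $K=\lceil3\xi^{-2}(n\log(3/\xi)+\log(4/\eta))\rceil$. Let $\pi_i$ be the least power of two that is at least $\min\{1,K\tau_i+1/k\}$. Independently for each $i$, keep row $i$ with probability $\pi_i$ and multiply it by $1/\pi_i$. The expected number of kept rows is at most $2(Kn+1)$. If more than $4(Kn+1)/\eta$ are kept, discard them all. This happens with probability at most $\eta/2$.

For a unit vector $\mathbf y\in Y$, the sampled norm is a sum of independent nonnegative terms with total mean one. Each nonconstant term is at most $1/K$. By Chernoff's bound, the sum deviates from one by more than $\xi$ with probability at most $2e^{-K\xi^2/3}$.

The unit sphere of $Y$ has a $\xi$-net with at most $(3/\xi)^n$ points. So with probability at least $1-\eta/2$, the deviation is at most $\xi$ on the whole net. By the triangle inequality, the maximum $T$ of the sampled norm on the sphere then satisfies $T\le1+\xi+\xi T$, and its minimum is at least $1-\xi-\xi T$. Both lie in $[1-\delta/2,1+\delta/2]\subseteq[e^{-\delta},e^\delta]$. ∎

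### 5.3 The Algorithm

*Proof of Theorem 5.1.* Take the matrices to be integral and not all zero. Set $m=\lceil2n(5+\log L)/\epsilon\rceil$, $t=m^2$, $\delta=\epsilon/4$ and $\eta=1/(3t)$. The algorithm is as follows.

1. Let $\mathbf M_0=\mathbf I$.
2. For $i=0,\dots,t-1$, stack the matrices $\mathbf M_i\mathbf A_a$, $a\in\Sigma$, on top of one another. Apply Lemma 5.3 to the stack to obtain $\mathbf M_{i+1}$.
3. Return $\|\mathbf M_t\|^{1/t}$, computed within a factor $e^{\pm\epsilon/4}$.

With probability at least $2/3$ all $t$ sampling steps succeed. In that case induction on $i$ gives
$$\|\mathbf M_i\mathbf v\|_1=e^{\pm i\delta}\sum_{|x|=i}\|\mathbf M_0\mathbf A_x\mathbf v\|_1\qquad\text{for all }\mathbf v.\tag{3}$$
Summing over the coordinate vectors $\mathbf v$ gives $\|\mathbf M_t\|=e^{\pm t\delta}s_t$. If $r=0$, the output is zero because $t\ge n$. Otherwise Lemma 5.2 gives $s_t^{1/t}=e^{\pm\epsilon/2}r$, so the output is $e^{\pm\epsilon}r$.

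Every stack has at most $k$ rows for some polynomially bounded $k$. Each step multiplies the largest entry by at most $kL$, so all bit lengths remain polynomial.

Finally, $r_p(\{\mathbf A_a\})=r_1(\{\mathbf A_a^{\otimes p}\})$, which gives the statement for fixed $p$. ∎

**Corollary 5.4.** *Let $\gamma,\epsilon\in(0,1)$ and let $A$ be a minimal $\mathbb Q$-WFA. If $|\log r_1|\ge\gamma$, absolute convergence can be decided in randomized time polynomial in the size of $A$ and $1/\gamma$. If $r_1\le e^{-\gamma}$, then $\|f_A\|_1$ can be estimated within a factor $e^{\pm\epsilon}$ in randomized time polynomial in these parameters and $1/\epsilon$.*

*Proof.* The first claim follows from Theorem 5.1 and Lemma 2.1.

For the second, the results of Section 5.1, applied after clearing denominators, give a polynomially bounded $t_0$ with $s_{t_0}\le e^{-\gamma t_0/2}$. Submultiplicativity then gives $s_t\le\max\{1,s_1\}^{t_0}e^{-\gamma(t-t_0)/2}$ for all $t\ge1$. A nonzero $f_A$ is nonzero on some string of length less than $n$, so $\|f_A\|_1\ge2^{-\operatorname{poly}}$. Hence the strings longer than a polynomially bounded $T$ carry at most an $\epsilon/4$ fraction of the norm.

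Run the loop for $T$ steps from $\mathbf M_0=\boldsymbol\alpha^\top$, with $\delta=\epsilon/(4T)$ and $\eta=1/(3T)$. By (3), after undoing the scaling, $\sum_{i\le T}\|\mathbf M_i\boldsymbol\beta\|_1$ is the required estimate. ∎

## 6 Application: Approximate Minimization and Spectral Learning

One might hope that the automata produced by approximate minimization are too special to be hard instances, particularly when the input is a probability distribution and the discarded singular values are small. This section shows that they are not.

### 6.1 Problem Formulation

Let $f$ be a probability distribution with finite support and rational values. Equivalently, $f$ is the empirical distribution of a finite sample. The alphabet is part of the input. We ask whether the SVA truncation $\hat f$ is absolutely convergent.

This is also a question about the spectral method (Hsu et al., 2012; Balle et al., 2014), run with all prefixes and suffixes of the sample. Let $\mathbf H_a(u,v)=f(uav)$, let $\hat{\mathbf V}$ contain the first $\hat n$ right singular vectors of $\mathbf H$, and let $\varepsilon$ be the empty string. The method returns initial, transition and final weights
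$$\mathbf H(\varepsilon,:)\hat{\mathbf V},\qquad(\mathbf H\hat{\mathbf V})^\dagger\mathbf H_a\hat{\mathbf V},\qquad(\mathbf H\hat{\mathbf V})^\dagger\mathbf H(:,\varepsilon).$$
If $\mathbf A'_a$ are the transitions of the SVA, then $\mathbf H_a=\mathbf U\mathbf D^{1/2}\mathbf A'_a\mathbf D^{1/2}\mathbf V^\top$. Substituting shows that the output is the truncated SVA conjugated by $\operatorname{diag}(\sigma_1,\dots,\sigma_{\hat n})^{1/2}$. It therefore computes $\hat f$.

**Theorem 6.1.** *There is an integer $\hat n$ such that, for every rational $\gamma>1$, the following problem is undecidable. Given a distribution $f$ with rational values, supported on strings of length two and three and satisfying $\sigma_{\hat n}=\gamma\sigma_{\hat n+1}>0$, decide whether its SVA truncation $\hat f$ with $\hat n$ states lies in $\ell^1$. Moreover, no computable function of $f$ bounds $\|f-\hat f\|_1$ whenever this error is finite.*

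### 6.2 Hiding an Automaton in a Finite Distribution

We place an arbitrary pair of matrices in the corner of matrices whose pairwise products vanish. We then shape the Gramians so that truncation removes the states responsible for the cancellation.

**Lemma 6.2.** *Given $\mathbf B_0,\mathbf B_1\in\mathbb Q^{n\times n}$ and a rational $\gamma>1$, put $\hat n=n+4$. One can compute a distribution $f$ as in Theorem 6.1, and a $\mathbb Q$-WFA for its truncation $\hat f$, such that $\hat f\in\ell^1$ if and only if $r_1(\mathbf B_0,\mathbf B_1)<1$.*

*Proof.* *The letters.* For an integer $m$, let $\Sigma_2=\{0,1\}\times[m]$. For $c=(i,j)\in\Sigma_2$ put
$$\mathbf C_c=\frac1m\begin{bmatrix}\mathbf B_i&-\mathbf B_i\\ \mathbf B_i&-\mathbf B_i\end{bmatrix},\qquad\text{and let}\qquad\boldsymbol\Lambda=\begin{bmatrix}\gamma\mathbf I_n&\mathbf 0\\ \mathbf 0&\mathbf I_n\end{bmatrix}.$$
Then $\mathbf C_c\mathbf C_{c'}=\mathbf 0$ for all $c,c'$. Define
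$$\mathbf X=\boldsymbol\Lambda-\sum_c\mathbf C_c^\top\boldsymbol\Lambda\mathbf C_c,\qquad\mathbf Y=\boldsymbol\Lambda-\sum_c\mathbf C_c\boldsymbol\Lambda\mathbf C_c^\top .$$
Both sums are $O(1/m)$, so we can choose $m$ to make $\mathbf X$ and $\mathbf Y$ positive definite.

By symmetric Gaussian elimination and the four-square theorem, $\mathbf X/2$ is a sum of matrices $\mathbf u\mathbf u^\top$ with $\mathbf u$ rational. Take each such vector with both signs, and do the same for $\mathbf Y$. This gives families $(\mathbf u_a)_{a\in\Sigma_1}$ and $(\mathbf v_b)_{b\in\Sigma_3}$ in $\mathbb Q^{2n}$ with
$$\sum_a\mathbf u_a\mathbf u_a^\top=\mathbf X,\qquad\sum_b\mathbf v_b\mathbf v_b^\top=\mathbf Y,\qquad\sum_a\mathbf u_a=\sum_b\mathbf v_b=\mathbf 0.$$
Each family spans $\mathbb R^{2n}$. The alphabet is the disjoint union of $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$.

*The automaton.* The states are an initial state $q_{\rm in}$, a final state $q_{\rm out}$, two states $q_1,q_2$, and a block $E=E_1\cup E_2$ of $n+n$ states. The states of $E_2$ are listed last. For a positive integer $K$, the nonzero transitions are these:

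- A letter $a\in\Sigma_1$ leads from $q_{\rm in}$ to $E$ with weights $\mathbf u_a^\top$, and from $q_{\rm in}$ to $q_1$ with weight $1$.
- A letter $c\in\Sigma_2$ acts on $E$ by $\mathbf C_c$, and leads from $q_1$ to $q_2$ with weight $1$.
- A letter $b\in\Sigma_3$ leads from $E$ to $q_{\rm out}$ with weights $\mathbf v_b$, and from each of $q_1,q_2$ to $q_{\rm out}$ with weight $K$.

The automaton computes the function $g$ given by
$$g(ab)=K+\mathbf u_a^\top\mathbf v_b,\qquad g(acb)=K+\mathbf u_a^\top\mathbf C_c\mathbf v_b,$$
and $g=0$ elsewhere. For large $K$ these values are positive.

*The Gramians.* Apart from vectors supported on $q_{\rm in}$ alone or on $q_{\rm out}$ alone, the only forward vectors that can be nonzero are those of the strings $a$ and $ac$. The corresponding backward vectors are those of $b$ and $cb$. In the coordinates $(E,q_1,q_2)$ they are, respectively,
$$(\mathbf u_a,1,0),\quad(\mathbf C_c^\top\mathbf u_a,0,1),\qquad(\mathbf v_b,K,K),\quad(\mathbf C_c\mathbf v_b,K,0).$$
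Since the $\mathbf u_a$ and the $\mathbf v_b$ sum to zero, neither Gramian couples $E$ to the other states.

Using $\mathbf C_c\mathbf C_{c'}=\mathbf 0$, the block of $\mathbf G_{\rm f}$ on $E$ is
$$\mathbf X+\sum_c\mathbf C_c^\top\mathbf X\mathbf C_c=\mathbf X+\sum_c\mathbf C_c^\top\boldsymbol\Lambda\mathbf C_c=\boldsymbol\Lambda .$$
The block of $\mathbf G_{\rm b}$ on $E$ is $\boldsymbol\Lambda$ for the same reason. The remaining diagonal blocks are:

| States | $\mathbf G_{\rm f}$ | $\mathbf G_{\rm b}$ |
|---|---|---|
| $q_{\rm in}$ | $1$ | $\lVert g\rVert_2^2$ |
| $q_{\rm out}$ | $\lVert g\rVert_2^2$ | $1$ |
| $q_1,q_2$ | $\lvert\Sigma_1\rvert\operatorname{diag}(1,2m)$ | $K^2\lvert\Sigma_3\rvert\begin{bmatrix}1+2m&1\\1&1\end{bmatrix}$ |

Both Gramians are nonsingular. Their product has eigenvalue $\gamma^2$ on $E_1$ and eigenvalue $1$ on $E_2$. Its other four eigenvalues tend to infinity with $K$. Choose $K$ so that these exceed $\gamma^2$ and so that $g\ge0$. By Theorem 2.2, the singular values of $g$ satisfy $\sigma_{\hat n}=\gamma$ and $\sigma_{\hat n+1}=\dots=\sigma_{2n+4}=1$.

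*The truncation.* Let $\mathbf Q$ conjugate the automaton to an SVA. Its columns are eigenvectors of $\mathbf G_{\rm b}\mathbf G_{\rm f}$, in order of decreasing eigenvalue. So its last $n$ columns are supported on $E_2$, and its first $\hat n$ columns vanish on $E_2$. Thus $\mathbf Q$ is block diagonal, and the truncated SVA computes the same function $\hat g$ as our automaton with $E_2$ deleted.

Write $\mathbf u_a'$ and $\mathbf v_b'$ for the parts of $\mathbf u_a$ and $\mathbf v_b$ in $E_1$. Let $z\in\Sigma_2^\star$ have first track $w\in\{0,1\}^\star$. If $|z|\ge2$, then
$$\hat g(azb)=m^{-|w|}\,\mathbf u_a'^\top\mathbf B_w\mathbf v_b' .$$
Outside these strings, $\hat g$ has finite support. Each $w$ arises from $m^{|w|}$ strings $z$. Hence $\hat g\in\ell^1$ exactly when
$$\sum_w\sum_{a,b}|\mathbf u_a'^\top\mathbf B_w\mathbf v_b'|<\infty .$$
The vectors $\mathbf u'_a$ span $\mathbb R^n$, and so do the $\mathbf v'_b$. The inner sum is therefore a norm of $\mathbf B_w$, and by Lemma 2.1 the condition is equivalent to $r_1(\mathbf B_0,\mathbf B_1)<1$.

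Finally let $f=g/\|g\|_1$. This scaling divides the singular values and the truncated function by the same constant. ∎

*Proof of Theorem 6.1.* Apply Lemma 6.2 to the pairs of fixed dimension from the first part of Corollary 4.3, with $p=1$. This proves undecidability. A computable bound on the finite values of $\|f-\hat f\|_1$ would let us certify $r_1\ge1$ by a partial sum. Since $r_1<1$ is semi-decidable, it would then be decidable. ∎

In this construction Theorem 2.2 gives $\|f-\hat f\|_2/\|f\|_2\le\sqrt n/\|g\|_2$, which tends to zero as $K$ grows. So the theorem holds even when the relative $\ell^2$ error is arbitrarily small. The choice $n=1$, $\mathbf B_0=1$, $\mathbf B_1=0$ already gives a distribution of rank six whose five-state truncation has infinite $\ell^1$ error.

## 7 Related Work

The closest work is that of Bailly and Denis (2011). They characterized absolute convergence by a growth rate, proved that it is semi-decidable, and showed that the norm of a convergent series can be approximated. Theorem 4.1 shows that their semi-decision procedure cannot be completed to a decision procedure. Corollary 4.4 shows that the approximation cannot run within any computable time bound, since its output can be too long.

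A distinction between even and odd exponents was observed by Cortes et al. (2007) for distances between probabilistic automata. The even distances are computable in polynomial time and the odd ones are NP-hard. Kiefer (2018) proved that it is undecidable whether the total variation distance exceeds a threshold. Blondel and Tsitsiklis (2000) proved that boundedness of matrix products is undecidable, and we borrow from them the use of a reset letter of rank one. In both reductions, a witness pushes a quantity above a known value. Feeding back a norm of this kind gives a geometric series with ratio at least one in both cases, so it says nothing about convergence. Lemma 3.1 is the step that reverses the inequality. Encoding Diophantine equations by letter counts is classical (Salomaa and Soittola, 1978).

The $p$-radius has been studied for its role in wavelet regularity and in the stability of random switched systems (Protasov, 1997; Ogura and Martin, 2013). Jungers and Protasov (2011) developed methods for computing it, which are particularly effective for even $p$ and for nonnegative matrices. Morris (2016) proved that it can be computed to any precision, and anticipated more efficient algorithms. We know of no earlier polynomial-time approximation scheme for odd $p$ and arbitrary signs.

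The comparison of a nearly extremal norm with an ellipsoid in Lemma 5.2 follows the arguments of Bochi (2003) and Morris (2016). Repeated compression of a set of vectors has recently been used to approximate total variation distances on finite domains (Bhattacharyya et al., 2026; Fu, 2026), and our sampling loop is of this type. Lemma 5.2 is what allows it to compute an asymptotic growth rate.

Kulesza et al. (2014) showed that low-rank spectral learning can make large errors even when the discarded singular values are small. Kiefer and Wachter (2014) studied lossy minimization of weighted automata with error bounds. Theorem 6.1 shows that, for SVA truncation in $\ell^1$, it is undecidable whether the error is finite at all.

## 8 Conclusion and Future Work

Among the integer exponents, membership of a rational function in $\ell^p$ is decidable exactly for the even ones. In particular, absolute convergence is undecidable, even for the output of SVA truncation and of spectral learning. The underlying growth rate can nevertheless be approximated in randomized polynomial time. An algorithm whose output must be absolutely convergent should therefore enforce this property by construction, or keep the growth rate a definite distance below one.

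Three questions remain open. Our argument does not cover non-integer exponents with an even numerator, such as $4/3$. Our matrices are singular, and we do not know whether Corollary 4.3 holds for invertible ones. Finally, it would be valuable to have an efficient approximate minimization algorithm whose $\ell^1$ error is comparable to that of the best automaton of the requested size.

## References

- R. Bailly and F. Denis. Absolute convergence of rational series is semi-decidable. *Information and Computation*, 209, 2011.
- B. Balle, X. Carreras, F. M. Luque, and A. Quattoni. Spectral learning of weighted automata: a forward-backward perspective. *Machine Learning*, 96, 2014.
- B. Balle, P. Panangaden, and D. Precup. A canonical form for weighted automata and applications to approximate minimization. In *LICS*, 2015.
- B. Balle, P. Panangaden, and D. Precup. Singular value automata and approximate minimization. arXiv:1711.05994, 2017.
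- J. Berstel and C. Reutenauer. *Noncommutative Rational Series with Applications*. Cambridge University Press, 2011.
- A. Bhattacharyya, G. Cormode, Y. Fu, and K. S. Meel. Total variation distance estimation through domain reduction. arXiv:2609.18707, 2026.
- V. D. Blondel and J. N. Tsitsiklis. The boundedness of all products of a pair of matrices is undecidable. *Systems & Control Letters*, 41, 2000.
- J. Bochi. Inequalities for numerical invariants of sets of matrices. *Linear Algebra and its Applications*, 368, 2003.
- C. Cortes, M. Mohri, and A. Rastogi. $L_p$ distance and equivalence of probabilistic automata. *International Journal of Foundations of Computer Science*, 18, 2007.
- A. Dasgupta, P. Drineas, B. Harb, R. Kumar, and M. W. Mahoney. Sampling algorithms and coresets for $\ell_p$ regression. *SIAM Journal on Computing*, 38, 2009.
- Y. Fu. On deterministically computing total variation distance via zonotope compression. arXiv:2609.24235, 2026.
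- D. Hilbert. Beweis für die Darstellbarkeit der ganzen Zahlen durch eine feste Anzahl $n$-ter Potenzen. *Mathematische Annalen*, 67, 1909.
- D. Hsu, S. M. Kakade, and T. Zhang. A spectral algorithm for learning hidden Markov models. *Journal of Computer and System Sciences*, 78, 2012.
- F. John. Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant*, 1948.
- R. M. Jungers and V. Yu. Protasov. Fast methods for computing the $p$-radius of matrices. *SIAM Journal on Scientific Computing*, 33, 2011.
- S. Kiefer. On computing the total variation distance of hidden Markov models. In *ICALP*, 2018.
- S. Kiefer and B. Wachter. Stability and complexity of minimising probabilistic automata. In *ICALP*, 2014.
- A. Kulesza, N. R. Rao, and S. Singh. Low-rank spectral learning. In *AISTATS*, 2014.
- Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
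- I. D. Morris. An inequality for the matrix pressure function and applications. *Advances in Mathematics*, 302, 2016.
- M. Ogura and C. F. Martin. Generalized joint spectral radius and stability of switching systems. *Linear Algebra and its Applications*, 439, 2013.
- V. Yu. Protasov. The generalized joint spectral radius: a geometric approach. *Izvestiya: Mathematics*, 61, 1997.
- A. Salomaa and M. Soittola. *Automata-Theoretic Aspects of Formal Power Series*. Springer, 1978.
- G. Schechtman. More on embedding subspaces of $L_p$ in $\ell_r^n$. *Compositio Mathematica*, 61, 1987.
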